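\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Optimal mirror squeezing by an intracavity atomic gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strongly the polaritons of an atom-filled cavity can squeeze a movable end mirror, without linearizing the radiation pressure or assuming adiabatic motion. With $K$ polaritons, the inverse squeezed variance of a low-energy state grows at most linearly in $K$. This holds for any number of two-level atoms with any frequencies and couplings. For a gas described by excitons, we optimize the ground state over all line spectra and find the exact large-$K$ coefficient at every optomechanical coupling. A gas with one line gives at best a variance of order $K^{-2/3}$. The optimum is of order $K^{-1}$ and is reached with two lines at weak coupling and three lines at strong coupling. Further lines bring no gain at leading order, because of the adiabatic entanglement between the mirror and the polaritons.
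\end{abstract}

\maketitle

\section{Introduction}

Light stored in a Fabry-P\'erot cavity pushes on a movable end mirror. In an empty cavity with a definite photon number this force is constant, and it only displaces the mirror. Ian, Gong, Liu, Sun and Nori~\cite{ian} showed that a gas of identical two-level atoms changes the picture. The photon content of the resulting polaritons depends on the mirror position, so the mirror becomes squeezed and entangled with them. Their treatment uses the Born-Oppenheimer approximation and a second-order expansion of the potential. The squeezing parameter so obtained diverges at a critical point, and the theory does not say how much squeezing is really available.

Later work explains parts of this problem. The hybrid system has been analyzed in the linearized regime~\cite{genes} and for a single atom~\cite{restrepo}. Two modes sharing a fixed number of quanta and coupled to a mirror form a Dicke model~\cite{mumford}, whose Gaussian theory gives a finite critical variance~\cite{emary}. Linearized unstable dynamics also has a variance floor~\cite{kustura}. Beyond linearization, the critical point is rounded by a quartic potential~\cite{vidal,liberti,hwang}, which in the present setting suggests a variance of order $K^{-2/3}$ for $K$ polaritons. Biased qubits~\cite{zhu} and multilevel atoms~\cite{xu} produce multicritical points with still flatter potentials. These studies treat particular families of Hamiltonians. We know of no bound on the squeezing that covers every gas, and no determination of the best gas.

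In this paper we give both. Let $S$ be the smallest quadrature variance of the mirror in units of its vacuum value. Let $\Omega_{\rm M}$ be the mirror frequency and $g_0$ the single-photon optomechanical coupling, and put $\eta=\sqrt2\,g_0/\Omega_{\rm M}$ and $\Gamma=\eta^2K/2$. We prove the following.

(i) Suppose that the mean energy of a state lies $\epsilon\hbar\Omega_{\rm M}$ above the bottom of the adiabatic potential. Then $S^{-1}\le(\sqrt\epsilon+\sqrt{\epsilon+\Gamma})^2$ for every exciton gas, and $S^{-1}\le4\epsilon+8\Gamma$ for arbitrary two-level atoms without bosonization.

(ii) For the one-line exciton gas of Ref.~\cite{ian}, the best ground-state variance at fixed $\eta$ is of exact order $K^{-2/3}$.

(iii) Let $S_{\rm opt}$ be the infimum of the ground-state variance over all exciton gases, with any number of lines. For every $\eta>0$,
\begin{equation}
\lim_{K\to\infty}\Gamma S_{\rm opt}=\min\left\{\frac94+\frac32\,\tau\eta,\;4\right\}.\label{main}
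\end{equation}
Here $0<\tau<0.72$ is a pure number, defined in Eq.~(\ref{tau}). The first value is reached with two lines and the second with three.

(iv) The terms $9/4$ and $4$ in Eq.~(\ref{main}) are the momentum noise caused by the adiabatic entanglement.

The model is set up in Sec.~\ref{sec:model}, and the general bounds are derived in Sec.~\ref{sec:bound}. Section~\ref{sec:polariton} treats the polariton potential to all orders in the displacement. The optimization is carried out in Sec.~\ref{sec:opt}, and Sec.~\ref{sec:end} concludes.

\section{\label{sec:model}Optomechanics with a General Atomic Gas}

\subsection{Atomic and exciton models}

We set $\hbar$, $\Omega_{\rm M}$ and the mirror mass to one. With the photon number $n=a^\dagger a$, the Hamiltonian is
\begin{equation}
H=\tfrac12(p^2+x^2)+\eta xn+H_{\rm G}.
\end{equation}
For $N$ two-level atoms,
\begin{equation}
H_{\rm G}=\Omega_{\rm C}n+\sum_{j=1}^N\left[\Omega_j\sigma_j^+\sigma_j^-+g_j(\sigma_j^+a+\sigma_j^-a^\dagger)\right].\label{atoms}
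\end{equation}
When each line is carried by many weakly excited atoms, it is described by a bosonic exciton $b_l$~\cite{hopfield,ian}. An \emph{exciton gas} with $M-1$ lines has
\begin{equation}
H_{\rm G}=\Omega_{\rm C}n+\sum_{l=1}^{M-1}\left[\Omega_lb_l^\dagger b_l+G_l(b_l^\dagger a+b_la^\dagger)\right].\label{excitons}
\end{equation}
The model of Ref.~\cite{ian} is the case $M=2$. Phases can be absorbed into the atomic operators, so the couplings may be taken real and of either sign.

Both models conserve the total number $K$ of excitations, and we work at fixed $K$ throughout. In particular, ``ground state'' means a lowest eigenstate with $K$ polaritons. Equation~(\ref{excitons}) then describes $K$ bosons with an $M\times M$ one-particle Hamiltonian $h$. The photon number is $n=\sum_{k=1}^K\Pi_k$, where $\Pi=|u\rangle\langle u|$ projects on the photon mode.

\subsection{Adiabatic potential and squeezed variance}

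Write the lowest eigenvalue of $H-p^2/2$ at fixed $x$ as $E_*+U(x)$, with $\min U=0$. Then
\begin{equation}
H-E_*\ge\tfrac12p^2+U(x),\qquad
E_*=\min_\phi\left[\langle H_{\rm G}\rangle_\phi-\tfrac12\eta^2\langle n\rangle_\phi^2\right].\label{Estar}
\end{equation}
For any state we put $\epsilon=\langle H\rangle-E_*$. The ground energy is $E_0=E_*+e$. A displaced mirror vacuum multiplied by the minimizing $\phi$ has $\epsilon=1/2$, so $e\le1/2$.

The variance of interest is $S=2\min_\theta{\rm Var}(x\cos\theta+p\sin\theta)$. The total force on the mirror is $-F$, with $F=x+\eta n$. Since $[x\cos\theta+p\sin\theta,\;p\cos\theta-F\sin\theta]=i$, the uncertainty relation gives
\begin{equation}
S^{-1}\le2W,\qquad W=\langle p^2\rangle+\langle F^2\rangle.\label{SW}
\end{equation}

In a ground state the squeezed quadrature is $p$. Indeed, stationarity of $\langle x\rangle$ and $\langle x^2\rangle$ gives $\langle p\rangle=\langle xp+px\rangle=0$. The double commutators give $\langle x(H-E_0)x\rangle=\langle p(H-E_0)p\rangle=1/2$. By the Schwarz inequality, $P\equiv\langle p^2\rangle=|\langle p(H-E_0)x\rangle|\le1/2$, and hence ${\rm Var}\,x\ge1/2\ge P$. Together with Eq.~(\ref{Estar}), this yields
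\begin{equation}
S=2P\le4\left(e-\langle U\rangle\right).\label{SP}
\end{equation}

\section{\label{sec:bound}Shot-Noise Limit of the Squeezed Variance}

Equation~(\ref{SW}) shows that squeezing needs a fluctuating force. We now show that, at low energy, these fluctuations are limited by the shot noise of the polaritons.

\subsection{Excitons}

We condition each polariton on all the others, a device familiar from concentration estimates for classical spins~\cite{chatterjee}. Write the state as $\Psi(x,i_1,\dots,i_K)$, where $i_k$ labels the bare mode of the $k$th particle. A mixed state is first purified by one more label. Let $\mathbb E$ denote the average with weight $|\Psi|^2$, and let $n_k\in\{0,1\}$ be the value of $\Pi_k$.

Freezing all variables except $i_k$ and normalizing gives a vector $\phi_k\in\mathbb C^M$. The number $z_k=\langle\phi_k|\Pi|\phi_k\rangle$ is the conditional mean of $n_k$. With $Z=\sum_kz_k$,
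\begin{equation}
\langle H-\tfrac12p^2\rangle=\mathbb E\Big[\tfrac12x^2+\eta xZ+\sum_k\langle\phi_k|h|\phi_k\rangle\Big].
\end{equation}
The bracket is the energy of the product state $\bigotimes_k\phi_k$ at position $x$. For fixed vectors $\phi_k$, it is a parabola in $x$ with vertex at $-\eta Z$. This parabola is nowhere below $E_*$, because the lowest energy of $K$ independent particles is the same with or without symmetrization. Therefore $Y=x+\eta Z$ satisfies
\begin{equation}
\langle p^2\rangle+\mathbb E[Y^2]\le2\epsilon.\label{Y}
\end{equation}

Since $F-\eta n_k$ does not depend on $i_k$, we have $\mathbb E[F(n_k-z_k)]=\eta\,\mathbb E[z_k(1-z_k)]$. Summing over $k$ and using concavity, with $\bar n=\langle n\rangle$,
\begin{equation}
\mathbb E[F(F-Y)]\le D\equiv\eta^2\bar n\left(1-\frac{\bar n}K\right)\le\frac\Gamma2.
\end{equation}
The Schwarz inequality and Eq.~(\ref{Y}) now give $W\le D+\langle p^2\rangle+\mathbb E[FY]\le D+\sqrt{2\epsilon W}$. Solving for $W$,
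\begin{equation}
S^{-1}\le2W\le\left(\sqrt\epsilon+\sqrt{\epsilon+2D}\right)^2\le\left(\sqrt\epsilon+\sqrt{\epsilon+\Gamma}\right)^2.\label{bound1}
\end{equation}
The atomic frequencies and couplings do not appear. Since $\epsilon$ is conserved, the bound holds at all times during the evolution of any initial state.

\subsection{Saturable atoms}

In Eq.~(\ref{atoms}) the excitations are not independent particles, and another argument is needed. We use polynomials with the half-plane property~\cite{choe}. The preservation of such properties by hopping dynamics is known in other settings~\cite{bbl,wei}.

Represent the real vector $\sum_Jc_J(a^\dagger)^{K-|J|}\prod_{j\in J}\sigma_j^+|0\rangle$ by the polynomial $f(w,y)=\sum_Jc_Jw^{K-|J|}\prod_{j\in J}y_j$. Call it \emph{stable} if $f\ne0$ whenever all variables have positive real parts. By the Gauss-Lucas and Hurwitz theorems, differentiating a stable polynomial, or setting a variable to zero, gives a polynomial that is stable or identically zero~\cite{choe}.

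We first show that every stable vector obeys
\begin{equation}
{\rm Var}\,n\le K.\label{var}
\end{equation}
Let $d_n=\sum_{|J|=K-n}c_J^2$. The polynomial $\sum_nd_n(ww')^n$ is the coefficient of $y_1\cdots y_N$ in the stable polynomial $y_1\cdots y_Nf(w,y)f(w',1/y)$, so it is stable. The product $ww'$ covers the plane except $(-\infty,0]$. Hence $\sum_nd_nt^n$ has only real zeros. By Newton's inequalities, $d_n/\binom Kn$ is log-concave, and its support is an interval.

The probability of $\nu=K-n$ excited atoms is $\pi_\nu\propto n!\,d_n$. Thus $\nu!\,\pi_\nu$ is log-concave, and $r_\nu=(\nu+1)\pi_{\nu+1}/\pi_\nu$ is nonincreasing on the support. It follows that
\begin{equation}
{\rm Var}\,\nu-\bar\nu=\sum_\nu\nu\pi_\nu(\nu-1-\bar\nu)\le\sum_\nu\pi_\nu r_\nu(\nu-\bar\nu)\le0.
\end{equation}
In the middle step we dropped the lowest term, which is nonpositive, and shifted the index. This proves Eq.~(\ref{var}).

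Next take $g_j\le0$, let $H_{\rm d}$ be the diagonal part of $H_{\rm G}$, and define for $t>0$
\begin{equation}
R_\pm=e^{\pm\eta\sqrt t\,n}\,e^{-tH_{\rm d}}\prod_j(1+t|g_j|\sigma_j^+a)(1+t|g_j|\sigma_j^-a^\dagger).
\end{equation}
Each factor preserves stability. The exponentials rescale the variables by positive numbers, and the last factor replaces $y_j$ by $y_j+t|g_j|w$. The remaining factor leaves $f=f_0+y_jf_1$ unchanged if $f_0\equiv0$. Otherwise $f_0$ is stable, and $f$ is sent to
\begin{equation}
y_jf_0\left(\frac1{y_j}+\frac{f_1}{f_0}+t|g_j|\frac{\partial_wf_0}{f_0}\right).
\end{equation}
Stability of $f$ gives ${\rm Re}(f_1/f_0)\ge0$, and stability of $f_0$ gives ${\rm Re}(\partial_wf_0/f_0)\ge0$. The bracket therefore has positive real part and cannot vanish.

For a normalized vector $\phi$, expansion in $t$ gives, uniformly in $\phi$,
\begin{equation}
\tfrac12\left(\|R_+\phi\|+\|R_-\phi\|\right)=1-t\left[\langle H_{\rm G}\rangle-\tfrac12\eta^2\langle n\rangle^2-\eta^2{\rm Var}\,n\right]+O(t^{3/2}).\label{step}
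\end{equation}
If $\phi$ is stable, the bracket is at least $E_*-\eta^2K$, by Eqs.~(\ref{Estar}) and (\ref{var}). On the other hand, $\frac12(R_++R_-)=1-tH'+O(t^2)$, where $H'=H_{\rm G}-\eta^2n^2/2$. We iterate $\beta/t$ times, use the triangle inequality, and let $t\to0$. For every stable $\phi$ and every $\beta>0$, the result is
\begin{equation}
\|e^{-\beta H'}\phi\|\le e^{-\beta(E_*-\eta^2K)}\|\phi\|.
\end{equation}
Monomials are stable and span the sector, so $H'\ge E_*-\eta^2K$. Finally, $H=\frac12(p^2+F^2)+H'$, and Eq.~(\ref{SW}) gives
\begin{equation}
S^{-1}\le4\epsilon+8\Gamma.\label{bound2}
\end{equation}
This holds for every state, every $N$, and all $\Omega_j$ and $g_j$. Neither saturation nor inhomogeneous broadening can change the linear scaling in $K$.

\section{\label{sec:polariton}Polaritons beyond the Harmonic Approximation}

\subsection{Fidelity and a sum rule}

We return to exciton gases and put $x=-\lambda z$, with $\lambda=\eta K$. Then
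\begin{equation}
H-E_*=\tfrac12p^2+\Gamma\sum_{k=1}^KA(z)_k,\qquad A(z)=A_0-2z\Pi+z^2,\label{A}
\end{equation}
where $A_0=(h-E_*/K)/\Gamma$. The matrix $A(z)$ is nonnegative for all real $z$. Let $v(z)$ be its lowest eigenvalue, $\chi(z)$ a real unit eigenvector, and $\gamma(z)=\langle u|\chi(z)\rangle$ the photon amplitude. The lowest polariton state is $X(x)=\chi(z)^{\otimes K}$. Where $v$ is nondegenerate,
\begin{equation}
U(x)=\tfrac12\lambda^2v(z),\qquad\mu(x)\equiv\|X'(x)\|^2=\frac{\|\chi'(z)\|^2}{2\Gamma}.\label{mu}
\end{equation}
The quantity $\mu$ is the fidelity susceptibility of the polaritons with respect to the mirror position.

Because $\Pi$ has rank one, the potential determines $\mu$. The matrix element of $A(z)-A(y)$ between $\chi(y)$ and $\chi(z)$ gives
\begin{equation}
\langle\chi(y)|\chi(z)\rangle\left[y+z-\frac{v(z)-v(y)}{z-y}\right]=2\gamma(y)\gamma(z).
\end{equation}
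At $y=z$ this reads $\gamma^2=z-v'/2$, so at a stationary point $z$ is the photon fraction. Where $\gamma\neq0$, taking the logarithm and applying $\partial_y\partial_z$ at $y=z$ gives
\begin{equation}
\|\chi'\|^2=\left(\frac{1-v''/2}{2z-v'}\right)^2+\frac{v'''}{6(2z-v')}.\label{metric}
\end{equation}
In particular, $\|\chi'\|^2=1/(4z^2)$ wherever $v'=v''=v'''=0$. A large photon fraction is therefore favorable.

A sum rule limits how flat the potential can be at a large photon fraction. The polynomial $\det A(z)$ is monic and nonnegative on the real axis, so there it equals $\prod_{i=1}^M|z-\zeta_i|^2$. Each complex zero solves $\zeta^2-2\zeta\langle\Pi\rangle+\langle A_0\rangle=0$ for a null vector, and both expectation values are nonnegative. This fact and the coefficient of $z^{2M-1}$ give
\begin{equation}
\xi_i\equiv{\rm Re}\,\zeta_i\ge0,\qquad\sum_i\xi_i={\rm tr}\,\Pi=1.\label{sum}
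\end{equation}
For $z>0$ and $v(z)>0$, the relation $A(-z)=A(z)+4z\Pi$ implies
\begin{equation}
\frac{\det A(-z)}{\det A(z)}=1+4z\langle u|A(z)^{-1}|u\rangle\ge\frac{4z\gamma^2}{v}.
\end{equation}
Dropping the imaginary part of $\zeta_i$ can only decrease $|z-\zeta_i|/|z+\zeta_i|$. Hence, for $z>0$,
\begin{equation}
v(z)\ge4z\gamma(z)^2\prod_i\left(\frac{z-\xi_i}{z+\xi_i}\right)^2.\label{product}
\end{equation}
If $v(z)=0$, both sides vanish.

\subsection{Gases with flat potentials}

Conversely, every set of $\zeta_i$ that obeys Eq.~(\ref{sum}) and has a real member is realized by a gas. We use Liv\v sic's triangular form~\cite{brodskii}. Let $B$ be lower triangular, with $B_{ii}=\zeta_i$ and $B_{ij}=2\sqrt{\xi_i\xi_j}$ for $i>j$, and let $u_i=\sqrt{\xi_i}$. Then $B+B^\dagger=2\Pi$, so
\begin{equation}
A(z)=(B-z)^\dagger(B-z)\label{B}
\end{equation}
has the form~(\ref{A}), with $\det A=\prod_i|z-\zeta_i|^2$ and $\min v=0$. Diagonalizing the block of $\Gamma B^\dagger B$ orthogonal to $u$ gives the lines and their couplings.

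Take all $\zeta_i=1/M$. The first row and last column of $B-1/M$ vanish, and the remaining block is triangular with diagonal entries $2/M$. The nonzero eigenvalues of $A(1/M)$ thus have product $(2/M)^{2M-2}$, and to leading order
\begin{equation}
v(z)\simeq(M/2)^{2M-2}(z-1/M)^{2M}.\label{flat}
\end{equation}
Separating the even and odd parts of $\det A(z)=(z-1/M)^{2M}$ gives the parameters of this gas:
\begin{equation}
\Omega_l-\Omega_{\rm C}=\frac\Gamma{M^2}\left(\tan^2\theta_l-\frac{4M^2-1}3\right),\qquad
G_l=\frac{\sqrt2\,\Gamma}{M^2}\frac{\tan\theta_l}{\cos\theta_l},\qquad\theta_l=\frac{\pi l}{2M}.\label{design}
\end{equation}

Since $\langle X|X'\rangle=0$, any mirror wave function $f$ satisfies
\begin{equation}
\langle fX|H-E_*|fX\rangle=\langle f|H_{\rm ad}|f\rangle\ge e\|f\|^2,\qquad H_{\rm ad}=\tfrac12p^2+U+\tfrac12\mu.\label{Had}
\end{equation}
Choose for $f$ a smooth bump of width $\lambda^{(M-1)/(M+1)}$ centered at $x=-\lambda/M$. Equations~(\ref{SP}), (\ref{metric}) and (\ref{flat}) give, as $\lambda\to\infty$,
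\begin{equation}
S\le4e\le\frac{M^2}{4\Gamma}[1+o(1)]+O\left(\lambda^{-2(M-1)/(M+1)}\right).\label{trial}
\end{equation}
The error terms depend only on $M$ and $\lambda$.

At fixed $\eta$, one line ($M=2$) thus gives $S=O(K^{-2/3})$, and three lines ($M=4$) give $\limsup\Gamma S\le4$. In the different regime $1\ll\Gamma\ll\eta^{-2}$, the last term is negligible already for $M=2$. Then $\Gamma S\to1$, so the coefficient of $\Gamma$ in Eq.~(\ref{bound1}) cannot be improved.

The estimate~(\ref{trial}) also holds for sufficiently many real atoms. Replace line $l$ by $N'$ atoms with coupling $G_l/\sqrt{N'}$. At fixed $K$, the matrix elements between symmetric atomic states converge to the exciton ones as $N'\to\infty$, and so does the trial energy. Moreover, Eq.~(\ref{atoms}) is a projection of the model with one boson per atom. The additional dark modes of that model do not lie below the lowest polariton. Hence $H\ge p^2/2+E_*$ with the exciton value of $E_*$, which is all that is needed. The scaling in Eq.~(\ref{bound2}) is therefore optimal.

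\subsection{\label{sub:BO}Accuracy of the Born-Oppenheimer approximation}

From now on $\eta$ is fixed and $K\to\infty$. The gas, including its number of lines, may depend on $K$, and we pass to subsequences freely. The letter $C$ denotes positive constants independent of $K$.

Call $z_*>0$ a \emph{well} if $v(z_K)\to0$ for some $z_K\to z_*$. Since $A_0\ge0$ and $\Pi$ has rank one, the second eigenvalue of $A(z)$ is at least $z^2$. Near a well, $v$ is therefore isolated by a gap that does not close with $K$. The norm of $A(z)-A(y)$ is bounded independently of the gas. Analytic perturbation theory then provides a fixed neighborhood of $z_*$ in which every derivative of $v$ and $\chi$ is bounded uniformly in $K$. There $v$ converges, with all derivatives, to an analytic function $v_*\ge0$.

Let $I$ be the corresponding interval of $x$. On $I$, the gap above $X$ is at least $K/C$, while $\|X'\|=O(K^{-1/2})$ and $\|X''\|=O(K^{-1})$. The last estimate holds because the terms of $X''$ with $\chi'$ on different pairs of particles are orthogonal.

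Let $\Phi$ be a normalized state supported in $I$, with $\epsilon\le1$ and $\|p\Phi\|^2=O(1/K)$. Write $\Phi=fX+\Phi_\perp$, with $f(x)=\langle X(x)|\Phi(x)\rangle$. The gap gives $\|\Phi_\perp\|=O(K^{-1/2})$, and differentiation of $f$ gives $\|f'\|=O(K^{-1/2})$. Using $\langle X|\Phi_\perp'\rangle=-\langle X'|\Phi_\perp\rangle$ and integrating by parts,
\begin{equation}
\int\langle(fX)'|\Phi_\perp'\rangle\,dx=-\int\langle2f'X'+fX''|\Phi_\perp\rangle\,dx=O(K^{-3/2}).
\end{equation}
Consequently,
\begin{align}
\|p\Phi\|^2&\ge\int\left(|f'|^2+\mu|f|^2\right)dx-O(K^{-3/2}),\label{kin}\\
\langle H-E_0\rangle_\Phi&\ge\langle f|H_{\rm ad}-e|f\rangle-O(K^{-3/2}).\label{energy}
\end{align}
In the second line we used that the gap exceeds $e$.

For a real monic polynomial $q$ of degree six, let $\psi_q$ be the normalized ground state of $-d^2/ds^2+q(s)$. We define
\begin{equation}
T(q)=\int\psi_q'^2\,ds,\qquad\tau=\inf_qT(q).\label{tau}
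\end{equation}
The choice $q=s^6-3s^2$ has $\psi_q\propto e^{-s^4/4}$ and gives $\tau\le\int s^6e^{-s^4/2}ds/\int e^{-s^4/2}ds<0.72$.

We shall use the following \emph{sextic limit} twice. Let $s=(x-x_K)/L$, with $-x_K/\lambda\to z_*$ and $L$ of order $\sqrt K$. Suppose, in addition to the above, that $\langle H-E_0\rangle_\Phi=o(1/K)$. Suppose also that
\begin{equation}
q_K(s)\equiv2L^2\left(U+\tfrac12\mu-e\right)\to q(s)\label{qK}
\end{equation}
locally uniformly for a monic sextic $q$, with $q_K\ge s^6/2-C$ on the support of $\Phi$. Then, up to a phase,
\begin{equation}
\sqrt L\,f\to\psi_q\ \text{in norm},\qquad\liminf L^2\|f'\|^2\ge T(q)=-\int q\psi_q^2\,ds.\label{sextic}
\end{equation}
To see this, note that Eq.~(\ref{Had}) gives $-d^2/ds^2+q\ge0$ in the limit. By Eq.~(\ref{energy}), the rescaled $f$ has energy $o(1)$, so its kinetic energy and sixth moment are bounded. It therefore converges in norm, and its derivative converges weakly. By lower semicontinuity, the limit is a normalized function of nonpositive energy. It must be $\psi_q$, with eigenvalue zero.

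\section{\label{sec:opt}Optimal Squeezing of the Mirror}

\subsection{\label{sub:flat}Strong squeezing requires a flat potential}

Consider any sequence of exciton gases whose ground states $\Psi$ satisfy $K^{2/3}S\to0$.

We first localize the mirror. Take real cutoffs $\vartheta_j(x)$ with supports of length $2\ell$, such that $\sum_j\vartheta_j^2=1$ and $\sum_j\vartheta_j'^2=\pi^2/(4\ell^2)$. The standard localization identity~\cite{cycon} is
\begin{equation}
\sum_j\|p\,\vartheta_j\Psi\|^2=\|p\Psi\|^2+\frac{\pi^2}{4\ell^2},\label{IMS}
\end{equation}
and the potential energies of the pieces add up exactly. Set $\ell=K^{3/4}$ and average $\langle p^2\rangle+K^{1/4}\langle H-E_0\rangle$ over the pieces. Both terms are nonnegative, so some normalized piece $\Phi$ obeys
\begin{equation}
\|p\Phi\|^2\le P+CK^{-5/4},\qquad\langle H-E_0\rangle_\Phi\le K^{-1/4}\left(P+CK^{-5/4}\right).\label{piece}
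\end{equation}

On the support of $\Phi$, the variable $z$ varies by $O(K^{-1/4})$. Since $F=\lambda(n/K-z)$, Eq.~(\ref{bound1}) gives $\bar n/K-\langle z\rangle=O(K^{-1/2})$ in this state. Thus $\bar n/K$ and all $z$ in the support converge to a common value $z_*\in[0,1]$. If $z_*=0$, then $D=o(\Gamma)$, and Eqs.~(\ref{bound1}) and (\ref{piece}) give $\Gamma S\to\infty$. If $z_*>0$, it is a well, because $\langle U\rangle_\Phi\le1$. We now treat this case.

We need a fact about polynomials. Let $Q$ be a real polynomial of degree at most six, with $-d^2/ds^2+Q\ge-C$ on functions supported in $[-1,1]$. Suppose that one such normalized function $\rho$ has $\int\rho'^2\le C$ and $\int Q\rho^2\le C$. \emph{Then the coefficients of $Q$ are bounded in terms of $C$ alone.} Otherwise, a sequence of such polynomials, divided by their diverging norms, would converge to some $\hat Q\ne0$. The operator inequality forces $\hat Q\ge0$ on $[-1,1]$. The functions $\rho$ have a uniformly convergent subsequence, whose normalized limit obeys $\int\hat Q\rho^2\le0$. This is impossible.

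Now put $\ell^{-2}=P+1/K$, so that $\ell\le\sqrt K$ and $\ell/K^{1/3}\to\infty$. The function $\rho(x)=\|\Phi(x)\|$ has $|\rho'|\le\|\Phi'(x)\|$. By Eqs.~(\ref{Estar}) and (\ref{piece}), both $\int\rho'^2dx$ and $\langle\rho|H_{\rm ad}-e|\rho\rangle$ are at most $C/\ell^2$. We localize $\rho$ at the new scale $\ell$. Since $H_{\rm ad}\ge e$ on $I$, some normalized piece, supported in an interval $|x-x_K|\le\ell$, obeys both bounds with a larger $C$.

On this interval, $2\ell^2(U+\mu/2-e)$ differs from the fifth-order Taylor polynomial of $2\ell^2(U-e)$ by $O(\ell^2/K+\ell^8/\lambda^4)=O(1)$. The fact just proved applies in the variable $(x-x_K)/\ell$. With $z_K=-x_K/\lambda$, it gives
\begin{equation}
|U(x_K)-e|\le C\ell^{-2},\qquad|v^{(j)}(z_K)|\le C\lambda^{j-2}\ell^{-j-2}\quad(1\le j\le5).\label{coeff}
\end{equation}
The bounds with $j\le4$ tend to zero. Since $v_*\ge0$ and $v_*(z_*)=0$, the fifth derivative vanishes in the limit too. Using Eq.~(\ref{metric}), we obtain
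\begin{equation}
v_*(z)=c\,(z-z_*)^6+\cdots\quad(c\ge0),\qquad2\Gamma\mu\to\frac1{4z_*^2},\label{vstar}
\end{equation}
where the second limit is uniform on the support of $\Phi$.

The same argument proves $\tau>0$. Apply it to $\psi_q$ at the scale $\ell=T(q)^{-1/2}$. The rescaled polynomial has leading coefficient $\ell^8$, which is therefore bounded by an absolute constant.

Suppose now that $z_*>1/4$. Order the $\xi_i$ decreasingly, adding zeros if $M<3$, and let $\xi_1,\xi_2,\xi_3$ converge. By Eq.~(\ref{sum}), $\xi_i\le1/4$ for $i\ge4$. Near $z_*$, each such factor in Eq.~(\ref{product}) is at least $e^{-C\xi_i}$, so their product is bounded away from zero. Also $\gamma(z_*)^2\to z_*$. Equation~(\ref{vstar}) then forces $\xi_1,\xi_2,\xi_3\to z_*$, and hence
\begin{equation}
z_*\le1/3.\label{third}
\end{equation}
The remaining $\xi_i$ have a sum $\sigma\to1-3z_*<z_*$. Superadditivity of ${\rm artanh}$ gives $\prod_{i\ge4}(z-\xi_i)/(z+\xi_i)\ge(z-\sigma)/(z+\sigma)$ near $z_*$. Equation~(\ref{product}) thus yields
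\begin{equation}
c\ge\frac1{16z_*^4}\left(\frac{4z_*-1}{1-2z_*}\right)^2>0.\label{c}
\end{equation}

Equation~(\ref{third}) holds trivially when $z_*\le1/4$, so it holds in every case. This settles the one-line gas. For $M=2$, the substitution $\Pi\to1-\Pi$, $z\to1-z$ maps Eq.~(\ref{A}) to another one-line gas and preserves Eq.~(\ref{piece}). We would then have both $z_*\le1/3$ and $1-z_*\le1/3$. Hence $K^{2/3}S$ cannot tend to zero along any sequence of one-line gases. With Eq.~(\ref{trial}), this proves statement (ii).

\subsection{Lower bound for all exciton gases}

For the lower bound in Eq.~(\ref{main}), it suffices to consider sequences with $\Gamma S$ bounded. Then Sec.~\ref{sub:flat} applies with $z_*>0$, and $\ell$ is of order $\sqrt K$. If $z_*\le1/4$, Eqs.~(\ref{kin}), (\ref{piece}) and (\ref{vstar}) give
\begin{equation}
\liminf\Gamma S\ge\frac1{4z_*^2}\ge4.\label{small}
\end{equation}

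If $1/4<z_*\le1/3$, put $L=\lambda^{1/2}c^{-1/8}$. By Eq.~(\ref{coeff}), the Taylor coefficients of $2L^2(U-e)$ in $s$ are bounded up to order five, and we may assume that they converge. The remainder is $[1+o(1)]s^6$, uniformly for $|x-x_K|\le CK^{3/4}$, and $L^2\mu$ tends to a constant there. Equation~(\ref{piece}) gives $\langle H-E_0\rangle_\Phi=o(1/K)$. All conditions of the sextic limit are thus met. Since $2\Gamma/L^2=\eta c^{1/4}$, Eqs.~(\ref{kin}), (\ref{sextic}) and (\ref{c}) give
\begin{equation}
\liminf\Gamma S\ge\frac1{4z_*^2}+\eta\tau c^{1/4}\ge\frac{w^2}4+\frac{\eta\tau}2\,w\sqrt{\frac{4-w}{w-2}},\label{large}
\end{equation}
where $w=1/z_*\in[3,4)$.

Put $r=(16-w^2)/7\in(0,1]$, so that $w^2/4=\frac94r+4(1-r)$. The inequality $w\sqrt{(4-w)/(w-2)}\ge3r$ is equivalent to
\begin{equation}
\frac{7w}{3(4+w)}\ge\sqrt{(4-w)(w-2)}.
\end{equation}
This holds because the left side is at least one and the right side is at most one. The right side of Eq.~(\ref{large}) is therefore at least $r(\frac94+\frac32\tau\eta)+4(1-r)$. This is an average of the two values in Eq.~(\ref{main}), and the lower bound follows.

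\subsection{Gases that reach the bound}

The value $4$ is reached by the three-line gas~(\ref{design}), according to Eq.~(\ref{trial}). For the other value, fix any monic sextic $q_0$. A translation and an additive constant do not change $T(q_0)$. We may therefore write $q_0(s)=\prod_{i=1}^3|s-s_i|^2$, with $s_1$ real and $\sum_i{\rm Re}\,s_i=0$. For large $K$, Eq.~(\ref{B}) defines a two-line gas with
\begin{equation}
\zeta_i=\frac13-\frac{Ls_i}\lambda,\qquad L^2=\frac23\lambda.\label{twoline}
\end{equation}
Its matrix $B$ converges to that of the flat gas with $M=3$. Hence $v=[81/16+o(1)]\det A$ as $z\to1/3$ and $K\to\infty$. With $x_K=-\lambda/3$, this means that $2L^2U=[1+o(1)]q_0(s)$ for $|x-x_K|\le2K^{3/4}$. A trial function of width $L$ gives $e=O(1/K)$.

For $|x-x_K|\ge K^{3/4}$, the inequality $v\ge\det A/\|A\|^2$ gives $U\ge\sqrt K/C$. The ground state $\Psi$ thus has weight $O(K^{-3/2})$ in that region. Let $\vartheta$ equal one for $|x-x_K|\le K^{3/4}$ and fall linearly to zero at twice that distance. Since $\langle\vartheta\Psi|H-E_0|\vartheta\Psi\rangle=\|\vartheta'\Psi\|^2/2$, the normalized state $\Phi\propto\vartheta\Psi$ has $\langle H-E_0\rangle_\Phi=o(1/K)$. It also has $\|p\Phi\|^2\le2\epsilon=O(1/K)$.

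The sextic limit therefore applies, with $q$ equal to $q_0$ plus a constant. With $\mu_K=\mu(x_K)$, Eq.~(\ref{SP}) reads
\begin{equation}
L^2(P-\mu_K)\le-\left\langle2L^2\left(U+\tfrac12\mu_K-e\right)\right\rangle_\Psi.
\end{equation}
The function being averaged is bounded below uniformly in $K$ and converges locally uniformly to $q$. The position density of $\Psi$ converges to $\psi_q^2$. By Fatou's lemma and Eq.~(\ref{sextic}), the upper limit of the right side is at most $T(q_0)$. Since $2\Gamma\mu_K\to9/4$ and $2\Gamma/L^2=3\eta/2$,
\begin{equation}
\limsup\Gamma S\le\frac94+\frac32\,\eta\,T(q_0).
\end{equation}
Taking the infimum over $q_0$ completes the proof of Eq.~(\ref{main}).

\subsection{Adiabatic entanglement}

The ground state of the two-line gas~(\ref{twoline}) approaches $L^{-1/2}\psi_q(s)X(x)$ in norm. The polariton fidelity between two mirror positions is $\langle\chi(z_1)|\chi(z_2)\rangle^K$. It tends to $\exp[-3(s-s')^2/(4\eta)]$, because $\mu_KL^2\to3/(2\eta)$. The reduced state $\varrho$ of the mirror therefore has the purity
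\begin{equation}
{\rm tr}\,\varrho^2\to\iint\psi_q(s)^2\psi_q(s')^2e^{-3(s-s')^2/(2\eta)}\,ds\,ds'\le\sqrt{\frac{2\pi\eta}3}\int\psi_q^4\,ds.
\end{equation}
At weak coupling, the mirror is thus strongly entangled with the polaritons.

This entanglement is what limits the squeezing. The polaritons record the mirror position with a resolution of order $\mu^{-1/2}$, and this record adds $\mu$ to the momentum variance in Eq.~(\ref{kin}). A flatter potential widens the wave function, but the sum rule then lowers the photon fraction, which raises $\mu$. For the flat gases~(\ref{design}) with $M\ge4$, the only well is $z_*=1/M$, and Eqs.~(\ref{trial}) and (\ref{small}) give $\Gamma S\to M^2/4$. Beyond three lines, a higher order of criticality makes the squeezing worse.

\section{\label{sec:end}Conclusion and Remarks}

We have bounded the mirror squeezing that any gas of two-level atoms can produce with $K$ polaritons, and we have found the best exciton gas at large $K$. The divergence of the harmonic theory becomes a $K^{-2/3}$ law for one line. A second line improves it to $K^{-1}$, which is the best possible order, and Eq.~(\ref{main}) gives the best possible coefficient.

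We close with the scope of these results. They concern a closed system at fixed polariton number, so they do not include losses and do not restrict driven schemes such as reservoir engineering~\cite{kronwald}. The optimal gases need collective couplings of order $\Gamma\Omega_{\rm M}$. In the range $1\ll\Gamma\ll\eta^{-2}$ one line is already optimal to leading order, so additional lines matter at large polariton number or strong single-photon coupling. Finally, for saturable atoms we have fixed the exponent but not the coefficient. Equations~(\ref{bound2}) and (\ref{trial}) place their best asymptotic value of $\Gamma S$ between $1/8$ and $4$, and whether saturation can improve on Eq.~(\ref{main}) remains open.

\begin{thebibliography}{99}
\bibitem{ian}H. Ian, Z. R. Gong, Y.-x. Liu, C. P. Sun, and F. Nori, Phys. Rev. A \textbf{78}, 013824 (2008); arXiv:0803.0776.
\bibitem{genes}C. Genes, D. Vitali, and P. Tombesi, Phys. Rev. A \textbf{77}, 050307(R) (2008).
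\bibitem{restrepo}J. Restrepo, C. Ciuti, and I. Favero, Phys. Rev. Lett. \textbf{112}, 013601 (2014).
\bibitem{mumford}J. Mumford, D. H. J. O'Dell, and J. Larson, Ann. Phys. (Berlin) \textbf{527}, 115 (2015); arXiv:1405.2964.
\bibitem{emary}C. Emary and T. Brandes, Phys. Rev. E \textbf{67}, 066203 (2003).
\bibitem{kustura}K. Kustura, C. Gonzalez-Ballestero, A. de los R\'ios Sommer, N. Meyer, R. Quidant, and O. Romero-Isart, Phys. Rev. Lett. \textbf{128}, 143601 (2022); arXiv:2112.01144.
\bibitem{vidal}J. Vidal and S. Dusuel, Europhys. Lett. \textbf{74}, 817 (2006).
\bibitem{liberti}G. Liberti, F. Plastina, and F. Piperno, Phys. Rev. A \textbf{74}, 022324 (2006).
\bibitem{hwang}M.-J. Hwang, R. Puebla, and M. B. Plenio, Phys. Rev. Lett. \textbf{115}, 180404 (2015).
\bibitem{zhu}H.-J. Zhu, K. Xu, G.-F. Zhang, and W.-M. Liu, Phys. Rev. Lett. \textbf{125}, 050402 (2020); arXiv:2002.05496.
\bibitem{xu}Y. Xu, D. Fallas Padilla, and H. Pu, Phys. Rev. A \textbf{104}, 043708 (2021); arXiv:2011.07342.
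\bibitem{hopfield}J. J. Hopfield, Phys. Rev. \textbf{112}, 1555 (1958).
\bibitem{chatterjee}S. Chatterjee, Probab. Theory Relat. Fields \textbf{138}, 305 (2007).
\bibitem{choe}Y.-B. Choe, J. G. Oxley, A. D. Sokal, and D. G. Wagner, Adv. Appl. Math. \textbf{32}, 88 (2004).
\bibitem{bbl}J. Borcea, P. Br\"and\'en, and T. M. Liggett, J. Amer. Math. Soc. \textbf{22}, 521 (2009).
\bibitem{wei}D. Wei, \emph{Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation}, arXiv:2609.26802.
\bibitem{brodskii}M. S. Brodskii, \emph{Triangular and Jordan Representations of Linear Operators} (American Mathematical Society, Providence, 1971).
\bibitem{cycon}H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987), Chap.~3.
\bibitem{kronwald}A. Kronwald, F. Marquardt, and A. A. Clerk, Phys. Rev. A \textbf{88}, 063833 (2013).
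\end{thebibliography}

\end{document}
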